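\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}

\title{Relativistic particles in an $L^2$ wave field:\\
a short proof and a correction of a theorem of Jabin and Masmoudi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We give a short proof of well posedness for the relativistic Vlasov equation
when the fields are free waves with data in $L^1\cap L^2$, the setting of
Jabin and Masmoudi. The proof is the DiPerna--Lions commutator argument, with
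the mollifier translated in velocity by an explicit corrector. Uniqueness holds
among the solutions that receive no particles from $|v|=\infty$. This condition
is absent from the original statement, and we show by an example that the
statement is false without it.

\section{Introduction}

The weak solutions of the Vlasov--Maxwell system constructed in \cite{DL2} have
fields which are merely square integrable, a full derivative short of what the
theory of renormalized solutions requires \cite{DL,Am}. Jabin and Masmoudi
\cite{JM} discovered that the wave equation can make up for this derivative.
With $\hat v=v/\sqrt{1+|v|^2}$, they consider
\begin{equation}\label{kin}
\partial_t f+\hat v\cdot\nabla_x f+(E+v\times B)\cdot\nabla_v f=0,\qquad
f(0)=f^0,\qquad x,v\in\R^3,
\end{equation}
where, $d\omega$ being the normalized measure on the sphere,
\begin{equation}\label{wave}
(E,B)(t,x)=\partial_t\Big(t\int_{S^2}(E_0,B_0)(x+t\omega)\,d\omega\Big).
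\end{equation}
Their main theorem \cite[Theorem 1.1]{JM} asserts that for
$E_0,B_0\in L^1\cap L^2$ and $f^0\in L^1\cap L^\infty$ there is a unique
solution in $L^\infty(\R_+,L^p(\R^6))$.\footnote{We refer throughout to the
arXiv version of May 2012, and have not compared it with the journal version.
The exponent $p$ is not specified there; we take every $p\in[1,\infty]$. The
separate one-dimensional theorem of \cite{JM} is not discussed here.}

Our purpose is to prove this result in a simple way and under the same
hypotheses, with one correction which cannot be avoided. The characteristics
\begin{equation}\label{ode}
\dot X=\hat V,\qquad \dot V=E(t,X)+V\times B(t,X)
\end{equation}
may reach $|V|=\infty$ in finite time. We therefore use the maximal regular
flow of \cite{ACF1}, that is, the DiPerna--Lions flow with each trajectory
followed for as long as it stays finite (see Section \ref{concl}). Let
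$\Omega_t\subset\R^6$ be the set of points at time $t$ whose backward
trajectory reaches time $0$. The other trajectories come from $|v|=\infty$, and
a solution receives no particles from infinity if
\begin{equation}\label{noin}
f(t,\cdot)=0\quad\mbox{a.e. outside }\Omega_t,\quad\mbox{for every }t>0.
\end{equation}

\begin{theorem}\label{main}
Let $E_0,B_0\in L^1\cap L^2(\R^3)$ and $f^0\in L^1\cap L^\infty(\R^6)$.
\begin{itemize}
\item[(i)] Every bounded solution of \eqref{kin} is renormalized. The system
\eqref{ode} has a unique maximal regular flow, which preserves Lebesgue measure
and has the semigroup property.
\item[(ii)] Eq.~\eqref{kin} has a unique bounded solution satisfying
\eqref{noin}. It belongs to $L^\infty(\R_+,L^p(\R^6))$ for all
$1\le p\le\infty$.
\item[(iii)] Uniqueness holds in $L^\infty(\R_+,L^1\cap L^\infty)$ without
\eqref{noin} if and only if every $\Omega_t$ has full measure. This is the case
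if \eqref{ode} has a global, invertible, measure preserving flow, or if
$E\in L^1_{loc}(\R,L^3)$, for instance if $E_0\in H^{1/2}$. For general fields,
a solution in this space satisfies \eqref{noin} as soon as
$\int_0^T\!\int|v||f|<\infty$ for all $T$.
\end{itemize}
\end{theorem}

For forces without special structure, well posedness is known under $BV$
regularity \cite{Bo} and, for the flow, under $H^{3/4}$ regularity \cite{CJ}.
The only proof that we know for $L^2$ waves is that of \cite{JM}. It bounds a
logarithmic functional of the type introduced in \cite{CD,CJ}, by changing
variables on the light cones of two trajectories and estimating five families
of terms with spherical maximal functions, dispersive bounds and interpolation.

We replace all of this by one identity. Since $|\hat v|<1$, the force can be
written as $(\partial_t+\hat v\cdot\nabla_x)G$ with $G\in H^1_x$. We measure
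the gap in velocity between two particles $(x,v)$ and $(x',v')$ by
\begin{equation}\label{N}
N=v-v'-\big(G(t,x,v)-G(t,x',v)\big).
\end{equation}
The derivative of $N$ along trajectories contains no spatial increment of $E$
or $B$, see \eqref{key}. Moreover $G$ is evaluated twice at the \emph{same}
velocity, so $v'\mapsto N$ is an isometry, however large and rough $G$ may be.
One can therefore mollify in the variables $(x-x',N)$. The estimates need only
Plancherel's theorem and the continuity of translations. As in \cite{JM}, the
passage between the equation and its flow is taken from the general theory.

Several ingredients are classical. The gain that comes from $|\hat v|<1$ goes
back to \cite{GS,KS,BGP}, and it also underlies \cite{JM} and \cite{CI}.
Removing a rough drift with a corrector is the idea of Zvonkin's transformation
\cite{Zv}. Doubling of variables is due to Kruzhkov \cite{Kr}, and is used to
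multiply solutions of rough transport equations in \cite{BG}. The limit of the
commutator is computed as in \cite{DL}. The kinetic energy criterion in (iii)
is close to those of \cite{ACF2,BM}. What we add is the kernel built on
\eqref{N}.

We now turn to the correction. The estimates of \cite{JM} are made on a flow
that is global, invertible and measure preserving. When such a flow exists,
Theorem \ref{main} gives their statement unchanged. Large velocities are
discarded in \cite[Section 2.2.1]{JM} by the bound
$\int_\Omega\int_0^T|F(t,X)|^2\,dt\,dx\,dv\le CT$ on the force $F$, for compact
$\Omega$. This does not follow from $F\in L^2_x$, because the change of
variables leaves an integral over all the velocities reached. The gap cannot be
filled.

\begin{theorem}\label{counter}
There are compactly supported $E_0,B_0\in L^2(\R^3)$ for which
$\R^6\setminus\Omega_3$ has positive measure. For these fields and any
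$f^0\in L^1\cap L^\infty$, Eq.~\eqref{kin} has infinitely many renormalized
solutions in $L^\infty(\R_+,L^1\cap L^\infty)$.
\end{theorem}

In the example, particles on a helix draw energy from a wave, as in an inverse
free electron laser \cite{Pa}. We control them by guiding center averaging
\cite{No}. The construction plays no role in the proof of Theorem \ref{main}.

Theorem \ref{counter} concerns \eqref{kin}--\eqref{wave} exactly as posed in
\cite{JM}, with the force $v\times B$ and with independent waves $E$ and $B$.
Theorem \ref{main} also holds for the force $\hat v\times B$ and for solutions
of the vacuum Maxwell system. We do not know whether \eqref{noin} is automatic
in those cases.

\section{Proof of Theorem \ref{main}}

\subsection{Reduction of the problem and definition of the corrector}

Write $z=(x,v)$, $F=E+v\times B$ and
$L=\partial_t+\hat v\cdot\nabla_x+F\cdot\nabla_v$. If $\cF$ is the Fourier
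transform in $x$, then \eqref{wave} reads
$\cF(E,B)=\cos(t|\xi|)\,\cF(E_0,B_0)$. Thus the vector field $(\hat v,F)$ is
defined for all $t\in\R$, is in $L^2_{loc}$, and has zero divergence.

A \emph{bounded solution} on a time interval is a bounded function $f$ such that
\begin{equation}\label{weak}
\Big[\int f\varphi\,dz\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int f\,L\varphi\,dz\,dt
\end{equation}
for all $\varphi\in C_c^\infty(\R^6)$ and all $t_1<t_2$ in the interval. Up to
a change of $f$ on a null set of times, this is the equation in the sense of
distributions. We shall deduce Theorem \ref{main} from

\begin{prop}\label{product}
The product of two bounded solutions is a bounded solution.
\end{prop}

The wave equation enters only through the next lemma.

\begin{lemma}\label{corrector}
There is $G(t,x,v)\in\R^3$ with $(\partial_t+\hat v\cdot\nabla_x)G=F$, such
that $G$ and $\nabla_vG$ are bounded in $H^1_x$, and $\partial_tG$ in $L^2_x$,
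uniformly for $t\in\R$ and bounded $v$.
\end{lemma}

\noindent{\bf Proof.} Set
\[
\cF G=m\,(\cF E_0+v\times\cF B_0),\qquad
m=\frac12\sum_\pm\frac{e^{\pm it|\xi|}}{i(\hat v\cdot\xi\pm|\xi|)}.
\]
Then $(\partial_t+i\hat v\cdot\xi)m=\cos(t|\xi|)$, and $G$ is real because
$m(-\xi)=\overline{m(\xi)}$. The denominators are at least
$(1-|\hat v|)|\xi|$ in modulus. Hence $|m|+|\nabla_vm|\le C/|\xi|$ and
$|\partial_tm|\le C$ for bounded $v$. Finally
$(1+|\xi|^{-1})\cF(E_0,B_0)\in L^2(\R^3)$, since
$\cF(E_0,B_0)\in L^2\cap L^\infty$. \cqfd

\subsection{Proof of Proposition \ref{product}: The main identity}

Let $f,g$ be bounded solutions on $[t_1,t_2]$. We omit the argument $t$ and put
\[
\cL=\partial_t+\hat v\cdot\nabla_x+F(z)\cdot\nabla_v
+\hat v'\cdot\nabla_{x'}+F(z')\cdot\nabla_{v'}.
\]
By \eqref{weak} and the product rule in time,
\begin{equation}\label{double}
\Big[\iint f(z)g(z')\,\Psi\,dz\,dz'\Big]_{t_1}^{t_2}
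=\int_{t_1}^{t_2}\!\!\iint f(z)g(z')\,\cL\Psi\,dz\,dz'\,dt
\end{equation}
when $\Psi(t,z,z')$ is a tensor product of test functions. The coefficients of
$\cL$ are in $L^2_{loc}$, so by density \eqref{double} holds for every
$\Psi\in H^1((t_1,t_2)\times\R^{12})$ with bounded support.

The function $N$ of \eqref{N} is in $H^1_{loc}$. Let $M$ be the matrix
$(\partial_{x_j}G_i)$. Lemma \ref{corrector} gives
\begin{align*}
\cL[G(x,v)]&=F(x,v)+F(z)\cdot\nabla_vG(x,v),\\
\cL[G(x',v)]&=F(x',v)-M(x',v)(\hat v-\hat v')+F(z)\cdot\nabla_vG(x',v).
\end{align*}
Since $\cL(v-v')=F(x,v)-F(x',v')$, we obtain
\begin{equation}\label{key}
\begin{split}
\cL N={}&(v-v')\times B(x')-M(x',v)(\hat v-\hat v')\\
&-F(z)\cdot\nabla_v\big(G(x,v)-G(x',v)\big).
\end{split}
\end{equation}

Take $\varphi,\chi,k\in C_c^\infty(\R^6)$, with $\chi=1$ near
$\operatorname{supp}\varphi$ and $\int k=1$. We use \eqref{double} with
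\[
\Psi=\varphi(z)\,\chi(z')\,\delta^{-6}\,k\Big(\frac{x-x'}\delta,\frac N\delta\Big).
\]
For fixed $(t,z)$, take the arguments $(y,w)$ of $k$ as variables in place of
$z'$. Explicitly,
\[
z'=z-\delta\,(y,q_\delta),\qquad q_\delta=w+G_\delta,\qquad
G_\delta=\frac{G(x,v)-G(x-\delta y,v)}\delta,
\]
and $dz'=\delta^6\,dy\,dw$ by Fubini's theorem. We get
\begin{equation}\label{scaled}
\begin{split}
\Big[\int (f\varphi)(z)\,(g\chi)(z')\,k\Big]_{t_1}^{t_2}
={}&\int (fL\varphi)(z)\,(g\chi)(z')\,k+\int (f\varphi)(z)\,(gL\chi)(z')\,k\\
&+\int (f\varphi)(z)\,(g\chi)(z')\;\Xi_\delta\cdot\nabla k,
\end{split}
\end{equation}
where $\Xi_\delta=\delta^{-1}\cL(x-x',N)$. The integrals are in $(z,y,w)$ on
the left and in $(t,z,y,w)$ on the right, over compact sets independent of
$\delta$. Let $A(v)$ be the Jacobian matrix of $v\mapsto\hat v$, which is
bounded, and let $A_\delta$ be its average over the segment $[v',v]$. By
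\eqref{key},
\begin{equation}\label{Xi}
\Xi_\delta=\big(A_\delta q_\delta,\ \ q_\delta\times B(x')
-M(x',v)A_\delta q_\delta-F(z)\cdot\nabla_vG_\delta\big).
\end{equation}

\subsection{Proof of Proposition \ref{product}: Passage to the limit}

Let $\delta\to0$. Difference quotients of $H^1$ functions converge in $L^2$, so
\[
q_\delta\to q:=w+My,\qquad \nabla_vG_\delta\to\nabla_vM\,y\qquad\mbox{in }L^2.
\]
In particular $z'\to z$ and $A_\delta\to A$ in measure, and
$A_\delta q_\delta\to Aq$ in $L^2$.

Next, $h=g\chi$ satisfies $h(z')\to h(z)$ in measure. Indeed, the set
$\{|q_\delta|>\Lambda\}$ has measure at most $C/\Lambda^2$. As
$w\mapsto q_\delta$ is a translation, the integral of $|h(z')-h(z)|$ over the
complement is at most
\[
C_\Lambda\sup_{|\sigma|\le C_\Lambda\delta}\|h(\cdot-\sigma)-h\|_{L^1},
\]
which tends to $0$. The same argument applies at the fixed times $t_1$ and $t_2$.

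By dominated convergence, the left side of \eqref{scaled} tends to
$[\int fg\varphi]_{t_1}^{t_2}$, and the first term on the right tends to
$\iint fg\,L\varphi$. In the second term the integrand is at most
$C(1+|E|+|B|)(x-\delta y)$, hence bounded in $L^2$. It vanishes when $|z-z'|$
is below a fixed constant, so this term tends to $0$.

There remains the commutator. Each term of \eqref{Xi} converges in $L^2$ or is a
product of two factors that converge in $L^2$. Therefore, in $L^1$,
\[
\Xi_\delta\to\Xi=\big(Aq,\ \ q\times B-MAq-(F\cdot\nabla_vM)\,y\big),
\qquad q=w+My,
\]
with all coefficients evaluated at $(t,z)$. This field is linear in $(y,w)$, and
\[
\operatorname{div}_{y,w}\Xi=\operatorname{tr}(AM)-\operatorname{tr}(MA)=0.
\]
So the last term of \eqref{scaled} tends to
$\iint fg\varphi\,\big(\int\Xi\cdot\nabla k\,dy\,dw\big)\,dz\,dt=0$. Hence $fg$
satisfies \eqref{weak}. \cqfd

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{concl}

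Let $b\in L^1_{loc}(\R\times\R^d)$ be a vector field. A \emph{maximal regular
flow} from time $s$ is a Borel family of curves $Z(\cdot,s,z)$, defined on open
intervals $J(s,z)\ni s$, with two properties. First, for a.e.\ $z$ the curve is
a locally absolutely continuous integral curve of $b$, equal to $z$ at time
$s$, and $|Z|\to\infty$ at each finite endpoint of $J(s,z)$. Second,
$Z(t,s,\cdot)$ sends Lebesgue measure on $\{z:\,t\in J(s,z)\}$ to a measure
with bounded density, locally uniformly in $t$.

We use the following general result of Ambrosio, Colombo and Figalli
\cite{ACF1}, in the form of \cite[Theorem 4.3]{ACF2}. It is stated there on
bounded time intervals, which patch together by uniqueness.

\begin{theorem}\label{acf}
Suppose that $\operatorname{div}b=0$ and that, on every compact time interval,
bounded compactly supported solutions of
$\partial_tf\pm\operatorname{div}(bf)=0$ are determined by their value at
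either endpoint. Then from each time $s$ there is a maximal regular flow,
unique up to null sets. Each $Z(t,s,\cdot)$ is measure preserving from its
domain onto its image. For a.e.\ $z$ in that domain, the curves $Z(\cdot,s,z)$
and $Z(\cdot,t,Z(t,s,z))$ have the same interval of definition and coincide.
\end{theorem}

\noindent{\bf Proof of (i).} Let $f$ be a bounded solution. By Proposition
\ref{product}, $\beta(f)$ is a solution for every polynomial $\beta$, and by
uniform approximation for every continuous $\beta$. So $f$ is renormalized. If
$f$ has compact support, it follows that $\int f^2\,dz$ is constant in time.
This gives the hypothesis of Theorem \ref{acf} for $b=(\hat v,F)$. The case of
$-b$ reduces to it by changing the signs of $v$ and $B$. As $|\dot X|\le1$,
only $V$ can become infinite.

\medskip
\noindent{\bf Proof of (ii).} For $g\in L^1\cap L^\infty$, let $T_sg\,(t)$ be
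the density of the image under $Z(t,s,\cdot)$ of $g\,dz$, restricted to
$\{t\in J(s,z)\}$. Then $\|T_sg\,(t)\|_{L^p}\le\|g\|_{L^p}$. For
$\varphi\in C_c^\infty$ the function $t\mapsto\varphi(Z(t,s,z))$, extended by
$0$ outside $J(s,z)$, is locally absolutely continuous. Integrating its
derivative against $g\,dz\,dt$ shows that $T_sg$ satisfies \eqref{weak}. In
particular $T_0f^0$ solves \eqref{kin}. It satisfies \eqref{noin} by the last
assertion of Theorem \ref{acf}.

Now let $f$ be any bounded solution of \eqref{kin}. Let $K\subset\Omega_t$ be a
measurable set whose trajectories stay in a fixed ball during $[0,t]$. The
product $f\,T_t\mathbf 1_K$ is a compactly supported solution on $[0,t]$, so
its integral is constant:
\[
\int_Kf(t,z)\,dz=\int_Kf^0(Z(0,t,z))\,dz.
\]
Since such sets exhaust $\Omega_t$, we have $f(t)=f^0\circ Z(0,t,\cdot)$ a.e.\
in $\Omega_t$. Together with \eqref{noin}, this determines $f$.

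\medskip
\noindent{\bf Proof of (iii).} If every $\Omega_t$ has full measure, then
\eqref{noin} is void. Otherwise take $K\subset\R^6\setminus\Omega_t$ of finite
positive measure. Then $T_t\mathbf 1_K$ is a nonzero solution which vanishes at
time $0$, and its multiples can be added to any solution.

A global, invertible, measure preserving flow must be $Z(\cdot,0,\cdot)$.
Almost every point is then in the image of $Z(t,0,\cdot)$, hence in $\Omega_t$.

For the other two criteria, let $f\in L^\infty(\R_+,L^1\cap L^\infty)$ solve
\eqref{kin}. Then $h=|f-T_0f^0|=|f|\,\mathbf 1_{\R^6\setminus\Omega_t}$ is a
solution with $h(0)=0$. Test it against a radial cutoff in $v$ at scale $R$,
times a cutoff in $x$ which we let tend to $1$. Since $(v\times B)\cdot v=0$,
\[
\int_{|v|\le R}h(t)\,dz\le\frac CR\int_0^t\!\!\int_{R\le|v|\le2R}|E|\,h\,dz\,ds.
\]
By H\"older's inequality and the boundedness of $h$, the right side is at most
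each of
\[
C\int_0^t\|E\|_{L^3}\Big(\int_{|v|\ge R}h\Big)^{2/3}ds,\qquad
C\int_0^t\|E\|_{L^2}\Big(\int_{|v|\ge R}|v|\,h\Big)^{1/2}ds.
\]
Under either assumption, $R\to\infty$ gives $h=0$. Finally \eqref{wave}
preserves $H^{1/2}(\R^3)\subset L^3(\R^3)$. \cqfd

For the force $\hat v\times B$, the term $q\times B$ of $\Xi$ becomes
$(Aq)\times B$, which has zero divergence in $w$ because $A$ is symmetric. For
Maxwell fields with data in $L^1\cap L^2$, each exponential in Lemma
\ref{corrector} carries its own amplitude in $L^2\cap L^\infty$. The rest of
the proof is unchanged.

\section{Proof of Theorem \ref{counter}}

\subsection{Definition of the fields and reduction of the problem}

The notation of this section is independent of the previous one. We write
vectors as $x=(x^\perp,x_3)\in\mathbb C\times\R$ and set $s=x_3-t$. For $s>0$
define
\begin{gather*}
\eps=s^{1/101},\qquad R=\eps^{-106},\qquad \theta=\sqrt{202}\,\eps^{50},\qquad
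\eta=\frac{x^\perp}{\eps^7\theta},\qquad \psi=\eps^{-14},\\
\zeta=\sqrt5\cos\psi+i\sin\psi,\qquad a=106\cos2\psi,\qquad c=\frac{105}{212}.
\end{gather*}
Since $|\zeta|^2=3+2\cos2\psi$, the mean of $a|\zeta|^2$ over a period in
$\psi$ is $106$. The means of $a$ and of $1/\bar\zeta$ are zero. In the moving
horn $\cH=\{|t|\le1,\ 0<s<1,\ |\eta|<1\}$ we require
\begin{equation}\label{fields}
\begin{split}
B&=\eps^{-47}\Big(\theta\Big(\frac{1-c}{\bar\zeta}
+\frac{58\,\eps^6\,\bar\eta}{\bar\zeta^2}\Big),\ 1\Big),\\
E&=R\,\Big(\frac{i\,c\,\eps^{-47}\theta}{\bar\zeta},\ \frac a\eps\Big)+O(1).
\end{split}
\end{equation}
The particles will have momentum close to $R$, at an angle of order $\theta$
with the axis, and the tip of the horn will catch up with them in a time of
order $\eps$. They gain energy because they slip through the wave more slowly
when $E_3>0$ than when $E_3<0$.

\begin{lemma}\label{waves}
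There are solutions $E,B\in C(\R,L^2_{loc})\cap C^1(\R,H^{-1}_{loc})$ of the
wave equation which are $C^1$ in $\{s>0\}$ and satisfy \eqref{fields} in $\cH$.
\end{lemma}

\begin{prop}\label{blow}
For these fields there is a nonempty open set of data at $t=0$ such that each
corresponding solution of \eqref{ode} stays in $\cH\cap\{|x|<1\}$ until a time
$t_*<1$, and $|V|\to\infty$ as $t\to t_*$.
\end{prop}

These two statements imply Theorem \ref{counter}. Multiply the Cauchy data of
$E,B$ at $t=0$ by a cutoff equal to $1$ for $|x|\le2$ and supported in
$|x|\le3$. The new waves are in $C(\R,L^2)$ and have compact support in $x$. In
the ball $|x|<1$ they are unchanged for $|t|\le1$, and they vanish for $t\ge4$
by Huygens' principle. Put
\[
\tilde E(t)=E(3-t)+E(3+t),\qquad \tilde B(t)=-B(3-t)-B(3+t).
\]
These waves are even in $t$, so they have the form \eqref{wave} with compactly
supported $L^2$ data. For $2\le t\le3$ and $|x|<1$ the second terms vanish.
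Hence the curves $(X(3-t),-V(3-t))$ given by Proposition \ref{blow} are
characteristics of $(\tilde E,\tilde B)$, and they come from infinity at the
times $3-t_*>0$. The fields are $C^1$ near them, so they are the only backward
characteristics through their endpoints. Thus $\R^6\setminus\Omega_3$ contains
a nonempty open set, up to a null set. The remaining assertion follows from
Theorem \ref{main} and linearity.

\subsection{Proof of Lemma \ref{waves}}

In the coordinates $s$, $\tau=x_3+t$ and $x^\perp$, the wave operator is
$\Box=-4\partial_\tau\partial_s-\Delta_\perp$. Define $B$ by \eqref{fields} for
all $s>0$, and by $0$ for $s\le0$. It is independent of $\tau$ and affine in
$x^\perp$, so $\Box B=0$. Locally $|B|\le Cs^{-48/101}$, which is square
integrable.

For $E$ we use geometric optics. Let $\cS_m$ be the space of finite sums of
functions $\eps^l\phi(\eta)h(\psi)$, extended by $0$ for $s\le0$. Here
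$l\ge m$, the function $\phi\in C_c^\infty(\mathbb C)$ is constant on the unit
disc, and $h$ is smooth and $2\pi$-periodic with mean zero. Then
\[
\Delta_\perp\cS_m\subset\cS_{m-114},\qquad
\partial_s(\eps^l\phi\,h)+\tfrac{14}{101}\,\eps^{l-115}\phi\,h'\in\cS_{l-101},
\]
and the elements of $\Delta_\perp\cS_m$ vanish in $\cH$. Moreover
$\cS_{-107}\subset L^2_{loc}$, because $dx^\perp ds=C\eps^{214}\,d\eta\,d\eps$.

Each component of the main term of $E$ agrees in $\cH$ with some
$U_0\in\cS_{-107}$. Let $n=500$. Taking $n$ primitives of $h$ with mean zero
shows that $\cS_m\subset\partial_s^n\cS_{m+115n}+\cS_{m+14}$. After eight
iterations we find $W\in\cS_{115n-107}$ with $\partial_s^nW-U_0\in\cS_0$. Set
\[
U=\sum_{j=0}^n\frac{(-\tau/4)^j}{j!}\,\Delta_\perp^j\partial_s^{n-j}W.
\]
No mass appears on $\{s=0\}$, since $\partial_s^lW\in\cS_8$ is continuous for
$l<n$. Each $\Delta_\perp^j\partial_s^{n-j}W$ lies in
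$\cS_{j-107}\subset L^2_{loc}$, and $U=U_0+O(1)$ in $\cH$. The sum for $\Box U$
telescopes:
\[
\Box U=-\frac{(-\tau/4)^n}{n!}\,\Delta_\perp^{n+1}W,\qquad
\Delta_\perp^{n+1}W\in\cS_{279}.
\]
This source is $C^2$ on $\R^4$, as two derivatives cost at most $\eps^{-230}$.
Subtracting from $U$ the $C^2$ solution given by Duhamel's formula, we obtain
an exact wave, still equal to $U_0+O(1)$ in $\cH$. The regularity in time of
$U$ and $B$ holds because $\partial_t=-\partial_{x_3}$ on functions of
$(x^\perp,s)$. \cqfd

\subsection{Proof of Proposition \ref{blow}}

\subsubsection{Rescaled variables}

Along a trajectory, write $v=R\rho\,(\theta u,1)$ with $\rho>0$ and
$u\in\mathbb C$. Put $r=-\log\eps$, $D=\eps\,d/dt$ and
\begin{gather*}
u_0=\frac{1-c+c/\rho}{\bar\zeta}+\frac{58\,\eps^6\,\bar\eta}{\bar\zeta^2},
\qquad w=u-u_0,\qquad \mu=|w|^2,\\
I=\mu|u_0|^2+\frac{\mu^2}2,\qquad S=|u_0|^2+\mu=\sqrt{|u_0|^4+2I}.
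\end{gather*}
We shall show that $Y=(\rho,\eta,I)$ remains near $Y_*=(1,0,0)$. All estimates
are made while $\eps$ is small and $|Y-Y_*|\le d$, for a small fixed $d$. There
$|u_0|$ and $|u|$ lie between two positive constants.

Expanding $\hat v$ and using \eqref{fields}, we have
\begin{align*}
\dot s&=-\tfrac12\theta^2|u|^2\,(1+O(\eps^{100})),&
\dot x^\perp&=\theta u\,(1+O(\eps^{100})),\\
\dot v_3&=\eps^{-1}R\,(a+O(\eps^{54})),&
\dot v^\perp&=-i\eps^{-47}R\rho\,\theta\,w+O(1).
\end{align*}
Hence, up to errors $O(\eps^{54})$,
\begin{equation}\label{sys}
\begin{gathered}
Dr=|u|^2,\qquad D\rho=a-106\rho|u|^2,\qquad D\eta=\eps^{-6}u+57|u|^2\eta,\\
Du=-i\eps^{-46}w-\frac a\rho\,u+50|u|^2u.
\end{gathered}
\end{equation}
The chain rule then gives
\[
Du_0=\alpha|u|^2-\frac{c\,a}{\rho^2\bar\zeta}+\frac{58\,\bar u}{\bar\zeta^2}
+O(\eps^{40}),
\]
where
$\alpha=(\partial_r-106\rho\,\partial_\rho+57\bar\eta\,\partial_{\bar\eta})u_0
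=O(\eps^{-14})$ does not depend on $w$. In particular
$Dw=-i\eps^{-46}w+O(\eps^{-14})$. This fast rotation drops out of
\begin{equation}\label{DI}
DI=2S\re\big(\bar w\,(Du-Du_0)\big)+2\mu\re(\bar u_0\,Du_0).
\end{equation}

\subsubsection{Averaging over the gyration}

For each $\sigma\in\{r,\rho,\eta,I\}$, the formulas above read
\[
D\sigma=\sum_{j,l}c_{jl}(r,\rho,\eta)\,w^j\bar w^l+O(\eps^{40}).
\]
The sum is finite, $c_{jl}=O(\eps^{-14})$ and $Dc_{jl}=O(\eps^{-28})$. The
corrected variable
\[
\tilde\sigma=\sigma+\eps^{46}\sum_{j\ne l}\frac{c_{jl}\,w^j\bar w^l}{i(j-l)}
=\sigma+O(\eps^{32}),
\]
which is real when $\sigma$ is, therefore satisfies
$D\tilde\sigma=\sum_jc_{jj}\,\mu^j+O(\eps^{18})$. The last sum is the average
$\langle\cdot\rangle$ of the original one over the argument of $w$. It is
computed from
\begin{gather*}
\langle u\rangle=u_0,\qquad \langle|u|^2\rangle=S,\qquad
\langle\bar w\rangle=\langle\bar w\bar u\rangle=0,\\
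\langle\bar wu\rangle=\mu,\qquad \langle\bar w|u|^2\rangle=\mu\bar u_0,\qquad
\langle\bar w|u|^2u\rangle=2I.
\end{gather*}
The two terms of \eqref{DI} that contain $\alpha$ have averages
$\mp2S\mu\re(\alpha\bar u_0)$, and they cancel. This is the reason for the
choice of $I$.

Since $\mu=S-|u_0|^2$, the four averages are smooth functions of $(r,Y)$, also
for small negative $I$, with first derivatives $O(\eps^{-20})$. We may thus
evaluate them at $(\tilde r,\tilde Y)$, at the cost of $O(\eps^{12})$. We
divide by $D\tilde r=S+O(\eps^{12})$, take $\tilde r$ as the independent
variable and drop the tildes. Up to errors $O(\eps^6)$,
\begin{equation}\label{avg}
\begin{gathered}
\rho'=\frac aS-106\rho,\qquad \eta'=\eps^{-6}\,\frac{u_0}S+57\eta,\\
I'=200I-\frac{2\mu a}\rho+\frac{2\mu}S
\re\Big(\frac{58\,\bar u_0^2}{\bar\zeta^2}-\frac{c\,a\,\bar u_0}{\rho^2\bar\zeta}\Big).
\end{gathered}
\end{equation}

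\subsubsection{Averaging over the wave}

Taylor expansion of \eqref{avg} with respect to the small term
$58\eps^6\bar\eta/\bar\zeta^2$ of $u_0$ gives
\[
Y'=\eps^{-6}K_0(Y,\psi)+K_1(Y,\psi)+O(\eps^6),
\]
with $K_0,K_1$ smooth and periodic in $\psi$. The field $K_0$ changes sign
under $\psi\mapsto\psi+\pi$, so its mean is zero. Let $K(Y)$ be the mean of
$K_1$, and let $P_0,P_1$ be periodic primitives in $\psi$ of $K_0$ and $K_1-K$.
As $\psi'=14\eps^{-14}$ and $Y'=O(\eps^{-6})$, the variable
$Y^\sharp=Y-\frac1{14}(\eps^8P_0+\eps^{14}P_1)$ satisfies
\begin{equation}\label{final}
(Y^\sharp)'=K(Y^\sharp)+O(\eps^2).
\end{equation}

We check that $Y_*$ is a sink of $K$. The components $K^\rho$ and $K^I$ do not
depend on $\eta$, the component $K^\eta$ is $\R$-linear in $\eta$, and $K^I=0$
when $I=0$. So the Jacobian matrix at $Y_*$ is triangular, and three
computations suffice.
\begin{itemize}
\item For $I=0$ we have $S=|u_0|^2$, whence
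$K^\rho=106\big((1-c+c/\rho)^{-2}-\rho\big)$. This vanishes at $\rho=1$, with
derivative $106(2c-1)=-1$.
\item For $I=0$ and $\rho=1$ we have
$u_0/S=1/\bar u_0=\zeta-58\eps^6\eta+O(\eps^{12})$, whence $K^\eta=-\eta$.
\item For $\rho=1$ and $\eta=0$ we have $\bar u_0=1/\zeta$ and
$\mu=|\zeta|^2I+O(I^2)$. So $\partial_IK^I(Y_*)$ is the mean of
$200+116-(2+2c)\,a|\zeta|^2$, which is $316-317=-1$.
\end{itemize}
Thus $K(Y_*)=0$ and all the eigenvalues equal $-1$.

\subsubsection{Conclusion of the proof of Proposition \ref{blow}}

If $d$ is small, \eqref{final} provides a positive definite quadratic form $Q$
in $Y^\sharp-Y_*$ with $Q'\le-Q+O(\eps^2)$. The variable $Y^\sharp$ differs
from the original $Y$ by $O(\eps^8)$, and $\eps$ decreases along the
trajectory. By continuity, a trajectory that starts with $\eps$ and $|Y-Y_*|$
small enough satisfies $|Y-Y_*|<d$ for as long as $\eps>0$. These initial data
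form a nonempty open subset of $\R^6$.

By \eqref{sys}, $\dot\eps=-Dr$ lies between two negative constants. So $\eps$
reaches $0$ at a time $t_*\le C\eps(0)<1$. Until then the trajectory stays in
$\cH\cap\{|x|<1\}$, and $V_3=\rho\,\eps^{-106}\to\infty$ as $t\to t_*$. \cqfd

\end{document}
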